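\documentclass[prl,amsmath,amsfonts,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{times}
\newcommand{\st}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\pf}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\fin}{\hfill$\square$\smallskip}

\begin{document}
\title{Anticipating synchronization in excitable systems without a lowered threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anticipating synchronization of two excitable systems with unidirectional delayed coupling has been attributed to a lowering of the excitability threshold of the slave. We prove for Adler's equation that this lowering occurs at every delay $\tau$ if and only if the coupling $K$ does not exceed the unstable eigenvalue $\lambda$ of the saddle. For $K<\lambda$ the threshold shift scales as $\tau^{\lambda/(\lambda-K)}$. For $K>\lambda$ and delays below an explicit bound, the thresholds are exactly equal and the slave still anticipates. Under weak white noise it then announces each pulse a time $\tau$ in advance, with an exponentially small probability of error, whereas for $K\le\lambda$ false pulses dominate. The mechanism of reliable anticipation is the locking of the slave while the master lingers near the saddle. We extend the equality of the thresholds to saddle-type excitable systems of any dimension, and obtain a related bound for the FitzHugh-Nagumo model.
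\end{abstract}

\maketitle

Coupled nonlinear systems can adjust their motions to one another in many ways \cite{PRK}. One of the least expected is {\sl anticipating synchronization}, in which a driven system runs ahead of its driver. Voss \cite{voss} observed that a master $x$ and a slave $y$ obeying
\begin{eqnarray}
\dot x&=&f(x)+I(t),\label{m}\\
\dot y&=&f(y)+K(x-y^\tau)+I(t),\label{s}
\end{eqnarray}
with $y^\tau\equiv y(t-\tau)$, admit for $I=0$ the solution $y(t)=x(t+\tau)$, and that this solution can be stable.

The stability problem has been worked out for linear systems \cite{calvo}, for improved couplings \cite{pyr} and, recently, for distributed delays \cite{ortiz}. Anticipation has also been interpreted through negative group delay \cite{voss16}, a renormalized time scale \cite{hayashi} and, for periodically firing neurons, phase response curves \cite{matias}.

Excitable systems pose a further difficulty. They fire only when forced, and the forcing destroys the exact solution. Nevertheless, simulations and circuit experiments show that the slave anticipates pulses triggered by noise \cite{c03}. The explanation proposed by Ciszak, Marino, Toral and Balle \cite{CMTB}, and later used in control applications \cite{c09}, is that the coupling always lowers the threshold of the slave, which therefore responds sooner. It rests on simulations and a qualitative argument. Two numerical findings suggest that it is incomplete. Accurate anticipation requires a minimum coupling \cite{toral}, and it survives when the slave does not receive the noise \cite{mayol}. We know of no proof of the threshold lowering, nor of the anticipation of noise-induced pulses.

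In this paper we prove both, and we find that they belong to different regimes. The lowering described in \cite{CMTB} does occur at weak coupling, where it produces false pulses and an unbounded anticipation time. Above a critical coupling it vanishes identically for short delays, and there the anticipation becomes reliable. All the results are analytical.

As in \cite{CMTB}, we begin with Adler's equation,
\begin{equation}
f(x)=\mu-\cos x,\qquad 0<\mu<1 .
\end{equation}
The phases $x,y$ are taken as real numbers, and $K,\tau>0$. We write
\[
\theta=\arccos\mu,\quad \lambda=\sin\theta,\quad \rho=\frac\pi2-\theta,\quad q=K\tau .
\]
The rest state is $-\theta$, and the saddle $\theta$ has eigenvalue $\lambda$. Both systems are at rest for $t<0$. They fire at the first times $T_x$ and $T_y$ at which they reach $\pi/2$. The equations are understood in integrated form, so that $I$ may be a kick, a pulse or a realization of white noise.

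Consider first a single kick, $I=p\,\delta(t)$ with $p>0$. The master fires if and only if $p>p_M=2\theta$. The threshold $p_S$ of the slave is the infimum of the kicks that make it fire. To compare them we use the mean slope of $f$ beyond the saddle,
\begin{equation}
\sigma(m)=\frac{f(\theta+m)}{m}=\int_0^1\sin(\theta+sm)\,ds ,
\end{equation}
which increases strictly on $[0,\rho]$ from $\sigma(0)=\lambda$. For $K\le\lambda$ we set $u_*=0$. For $K>\lambda$ we let $u_*>0$ be the largest $m\in[0,\rho]$ with $\sigma(m)\le K$.

\st{Result 1} {\it (a) If
\begin{equation}
2\theta K\,\frac{e^{\lambda\tau}-1}{\lambda}\ge u_* ,\label{A}
\end{equation}
and in particular if $K\le\lambda$, then $p_S<p_M$, and $T_x-T_y\to\infty$ as $p\downarrow p_M$.

(b) If
\begin{equation}
K\tau<\frac{u_*}{2\theta+2u_*},\label{B}
\end{equation}
then $p_S=p_M$, and $T_x-T_y=\tau+O((p-p_M)^\kappa)$ as $p\downarrow p_M$, for some $\kappa>0$.}
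\smallskip

Since $\sigma(m)=\lambda+\mu m/2+O(m^2)$, the boundaries of the two regions merge at small delay into the critical line
\begin{equation}
K_c=\lambda\,(1+\mu\theta\tau)+O(\tau^2).
\end{equation}
The qualitative reason is simple. After a kick close to $p_M$ the master waits a long time near the saddle, and the delay has pushed the slave ahead by about $2\theta K\tau$. The coupling can pull the slave back if this lead is smaller than $u_*$. Otherwise the slave escapes on its own.

To make this rigorous we study $u=y-x$, from whose equation the forcing cancels:
\begin{equation}
\dot u=A(t)u-Ku^\tau+G,\qquad G=K(x-x^\tau).\label{u}
\end{equation}
Here $A=\int_0^1f'(x+su)\,ds$, so no linearization is involved. Following a standard device for delay equations \cite{burton}, we set
\[
v(t)=K\int_{t-\tau}^tu\,ds,\qquad U=u-v,\qquad b=K-A .
\]
Then $\dot U=-bu+G=-b(U+v)+G$. With $\Phi(t,s)=\exp(-\int_s^tb)$, variation of constants gives
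\begin{eqnarray}
u(t)&=&v(t)+\Phi(t,t_0)U(t_0)\nonumber\\
&&+\int_{t_0}^t\Phi(t,s)\,[G(s)-b(s)v(s)]\,ds .\label{voc}
\end{eqnarray}

\st{Lemma 1} {\it Let $q<1/2$, $b\ge0$ on $[t_0,t_1]$, and $|u|\le S_0$ on $[t_0-\tau,t_0]$.

(i) If $x$ stays in an interval of length $\ell$ during $[t_0-\tau,t_1]$, then on that time interval
\begin{equation}
|u|\le\frac{q\ell+(1+q)S_0}{1-2q}.\label{bound}
\end{equation}

(ii) If $G=0$ and $b\ge\gamma>0$, then $|u(t)|\le CS_0e^{-\kappa(t-t_0)}$, where $C,\kappa>0$ depend only on $K,\tau,\gamma$.}

\pf{Proof} (i) Let $S$ be the supremum of $|u|$ on $[t_0-\tau,t_1]$. Then $|v|\le qS$, $|U(t_0)|\le(1+q)S_0$ and $\int\Phi b\,ds\le1$. Also $G=q\,d\bar x/dt$, where $\bar x(t)$ is the average of $x$ over $[t-\tau,t]$. As a function of $s$, $\Phi(t,s)$ is positive and nondecreasing, with final value $1$. The second mean value theorem therefore gives $\int\Phi G\,ds=q[\bar x(t)-\bar x(s_*)]$ for some $s_*\in[t_0,t]$. Hence Eq.~(\ref{voc}) yields $S\le2qS+(1+q)S_0+q\ell$.

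(ii) Let $S(s)$ be the supremum of $|u|$ on $[s-\tau,t_1]$. Starting Eq.~(\ref{voc}) at $s$ gives $|u(t)|\le[2q+(1+q)e^{-\gamma(t-s)}]S(s)$. Thus $S(s+L)\le(q+\frac12)S(s)$ for a fixed $L$. We iterate this and bound $S(t_0)$ by (i) with $\ell=0$.\fin

The bound (\ref{bound}) involves the range of the master but not its speed. This is why the next statement, which contains the locking mechanism, holds for any forcing.

\st{Lemma 2} {\it Let $\ell=2\theta$ or $4\theta$, and $q<u_*/(\ell+2u_*)$. There is a $d\in(0,\theta)$ with the following properties. Suppose that $|u|\le d$ and $x\in J=[\theta-\ell,\theta+d]$ during an initial interval of length $\tau$.

(i) While $x$ stays in $J$, the slave stays below a fixed level smaller than $\pi/2$.

(ii) Suppose that the master, without having left $J$, is at $\theta+\delta$ at time $R$, with $\delta>0$ small, and that $I=0$ afterwards. Let $R_d$ be the time at which it reaches $\theta+d$. Then for every $L>0$
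\begin{equation}
|y(t)-x(t+\tau)|\le C_L\delta^\kappa,\quad R_d-\tau\le t\le R_d+L,\label{lock}
\end{equation}
where $C_L,\kappa>0$ depend neither on $\delta$ nor on the earlier forcing.}

\pf{Proof} The hypothesis says that $q<1/2$ and $q\ell/(1-2q)<u_*$. Fix $m$ strictly between the last two numbers, and take $d$ so small that
\[
\sigma(m)+d<K,\quad m+d<\rho,\quad \frac{q(\ell+d)+(1+q)d}{1-2q}<m .
\]
For $x\in J$, $|u|\le m$ and $0\le s\le1$ we have $|x+su+\frac\pi2|\le\theta+\frac\pi2+d+sm\le\pi$. In this range $\sin z$ increases with $|z+\frac\pi2|$, so
\begin{equation}
\sin(x+su)\le\sin(\theta+sm)+d .\label{slope}
\end{equation}
It follows that $b\ge\gamma\equiv K-\sigma(m)-d>0$. By Lemma 1(i) there can be no first time at which $|u|=m$ while $x$ remains in $J$. Hence $y<\theta+d+m<\pi/2$, which is (i).

For $t>R$ the anticipation error $\Delta(t)=y(t)-x(t+\tau)$ obeys
\begin{equation}
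\dot\Delta=\tilde A\Delta-K\Delta^\tau ,\label{err}
\end{equation}
where $\tilde A$ is the mean of $f'$ between $x(t+\tau)$ and $y(t)$. The points of that segment are $[(1-s)x(t+\tau)+sx(t)]+su(t)$. For $t\le R_d-\tau$ the bracket lies in $J$, so Eq.~(\ref{slope}) gives $\tilde A\le K-\gamma$. Moreover $|\Delta|\le m+\ell+d$ on $[R-\tau,R]$, and $R_d-R\ge\ln(d/\delta)$ because $f(\theta+z)\le z$ for $z\ge0$. Lemma 1(ii) now gives $|\Delta|\le C\delta^\kappa$ on $[R_d-2\tau,R_d-\tau]$. Since $|\tilde A|\le1$ at all times, Gronwall's inequality gives Eq.~(\ref{lock}).\fin

\pf{Proof of Result 1} (a) Take $p=p_M$, so that $x=\theta$ for $t>0$. For $t<\tau$ we have $\dot u=\sigma(u)u+2\theta K$. Either $u$ crosses $\rho$ with positive speed in this interval, or
\[
\rho\ge u(\tau)>2\theta K(e^{\lambda\tau}-1)/\lambda\ge u_* .
\]
In the second case $\sigma(u(\tau))>K$. For $t>\tau$, as long as $u$ has been increasing and $u\le\rho$,
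\[
\dot u=\sigma(u)u-Ku^\tau\ge[\sigma(u(\tau))-K]\,u(\tau)>0 .
\]
So $u$ keeps increasing, and in both cases $y$ exceeds $\pi/2$ by some finite time. By continuous dependence the same is true for all $p$ near $p_M$. Thus $p_S<p_M$, and $T_y$ stays bounded as $p\downarrow p_M$, whereas $T_x\to\infty$.

(b) Apply Lemma 2 with $\ell=2\theta$. For $p\le p_M$ the master stays in $[-\theta,\theta]$, so the slave never fires. For $p=p_M+\delta$ we use Eq.~(\ref{lock}) with $R=0$. The time $T_x-R_d$ does not depend on $\delta$, and $x(t+\tau)$ rises through $\pi/2$ with speed $\mu$ at $t=T_x-\tau$. Hence $T_y=T_x-\tau+O(\delta^\kappa)$.\fin

The proof of (b) applies equally to the positive rectangular pulses used in \cite{CMTB}, with $R$ the end of the pulse.

The slave also leads far from threshold, in either regime, provided that
\begin{equation}
K\tau\,e^{1+\lambda\tau}\le1 .\label{N}
\end{equation}
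We show this with the exponential ordering of Smith and Thieme \cite{smith}.

\st{Lemma 3} {\it Assume (\ref{N}) and let $r=\lambda+1/\tau$. If $x$ is nondecreasing, then $\frac{d}{dt}(e^{rt}u)\ge e^{rt}G\ge0$ until $y$ reaches $\pi-\theta$.}

\pf{Proof} Replace $f$ below $-\theta$ by its tangent at $-\theta$. Then $A\ge-\lambda$ while $x,y\le\pi-\theta$. Put $\zeta=e^{rt}u$ and $B=Ke^{r\tau}$, so that $B\le1/\tau\le A+r$. Equation (\ref{u}) becomes
\[
\dot\zeta=(A+r-B)\int_0^t\dot\zeta\,ds+B\int_{t-\tau}^t\dot\zeta\,ds+e^{rt}G .
\]
This is a Volterra equation for $\dot\zeta$ with nonnegative kernel and source, and iteration gives $\dot\zeta\ge e^{rt}G$. In particular $y\ge x\ge-\theta$, so the change made to $f$ is never felt.\fin

Under (\ref{N}), therefore, every kick with $p_M<p<\theta+\pi/2$ gives $u>0$ and $T_y<T_x$. As an example take $\mu=0.95$, as in \cite{CMTB}, so that $\theta\simeq0.318$ and $\lambda\simeq0.312$. The Adler time series of that work have $K=0.01$ and belong to case (a). For $K=0.5$ we have $\sigma(0.4)\simeq0.49$, hence $u_*>0.4$, and both (\ref{B}) and (\ref{N}) hold for all $\tau\le0.55$. There the slave fires first although its threshold is exactly that of the master.

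The threshold shift disappears in an unusual way. Its exponent depends on the coupling and diverges as $K\uparrow\lambda$.

\st{Result 2} {\it For $0<K<\lambda$ there are $c_1,c_2>0$ such that, for all small $\tau$,}
\begin{equation}
c_1\,\tau^{\lambda/(\lambda-K)}\le p_M-p_S\le c_2\,\tau^{\lambda/(\lambda-K)} .
\end{equation}

\pf{Proof} Let $\beta=\lambda-K$, $p=p_M-\delta$ and $z=\theta-x$. Then $z(0^+)=\delta$, $0<\dot z\le\lambda z$, and $\dot z=\lambda z+O(z^2)$.

For the lower bound take $\delta=c_1\tau^{\lambda/\beta}$ and define $T$ by $\delta e^{\lambda T}=\beta/4$. On $(0,T]$ we have $z\le\beta/4$ and $x>0$, and also $2\int_0^Tz\,dt<1/2$. Suppose that the slave has not fired by time $T$. While $u\ge0$ we have $A\ge\sin x\ge\lambda-z>0$. Hence $\dot u\ge K\theta$ for $t<\tau$, and $u(\tau)\ge q\theta\ge q\lambda$. For $t>\tau$, as long as $u$ has been increasing, $G\ge-q\lambda z\ge-zu$, and so $\dot u\ge(\beta-2z)u>0$. Therefore
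\[
u(T)\ge q\theta e^{\beta(T-\tau)-1/2}
=K\theta e^{-\beta\tau-1/2}\Big(\frac{\beta}{4c_1}\Big)^{\beta/\lambda}.
\]
For small $c_1$ this exceeds $\pi/2$, a contradiction.

For the upper bound take any $\delta\in[c_2\tau^{\lambda/\beta},2\theta)$. Now let $T$ be the time at which $x$ falls to $0$, with $T=0$ if $\delta\ge\theta$. Since $e^{\lambda T}\le C/\delta$, a large $c_2$ makes $qe^{\beta T}$ as small as we wish, and $qT\to0$ uniformly as $\tau\to0$. Suppose that
\begin{equation}
|u(s)|\le24\,\theta q\,e^{\beta s}\label{boot}
\end{equation}
up to some time $t\le T$. Then $\int_0^t|u|\,ds\le1$, and $A\le\lambda+|u|$ gives $\Phi(t,s)\le3e^{\beta(t-s)}$. We also have $|b|\le2$ and $\int_0^\infty|G|\,ds\le4\theta q$. Equation (\ref{voc}) yields
\[
|u(t)|\le\big[q(1+6T)+\tfrac12\big]\,24\,\theta q\,e^{\beta t}.
\]
The bracket is below $1$ for small $\tau$, so (\ref{boot}) persists up to $T$, and $u$ is uniformly small on $[0,T]$. For $t>T$ we have $-\theta\le x\le0$ and hence $A\le|u|$. Lemma 1(i) then prevents $|u|$ from ever reaching $K<1$, and the slave does not fire.\fin

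We turn to Gaussian white noise, $I=\xi$ with $\langle\xi(t)\xi(t')\rangle=D\delta(t-t')$. Let $T_x^k$ and $T_y^k$ be the times of the $k$th pulses, that is, the first passages through $\pi/2+2\pi(k-1)$. The two regimes now behave in opposite ways.

\st{Result 3} {\it (a) Let $K\tau<u_*/(4\theta+2u_*)$. For every $\eta>0$ there are $c,D_0>0$ such that, for all $D<D_0$ and all $N$,
\[
\Pr\Big(\max_{k\le N}|T_x^k-T_y^k-\tau|\le\eta\Big)\ge1-Ne^{-c/D}.
\]

(b) Let $K\le\lambda$ and assume (\ref{N}). There are $c,T_0>0$ such that, for any fixed $T'\ge T\ge T_0$ and all small $D$,}
\[
\Pr\big(T_x\le T'\mid T_y\le T\big)\le e^{-c/D}.
\]

In case (a) an exponentially long train of random pulses is predicted with no false or missed pulse. For $\mu=0.95$ and $K=0.5$ this covers all $\tau\le0.38$. In case (b) a slave pulse seen in a fixed time window is false with overwhelming probability.

\pf{Proof} We use the potential $W(x)=\sin x-\mu x$, for which $f=-W'$.

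(a) Take $d$ from Lemma 2 with $\ell=4\theta$. Call the pair {\sl ready} if both systems have been within $d/2$ of $-\theta$ during the last interval of length $\tau$. Start from a ready state with the master at $x_0$, and let $R$ be the first exit time of the master from $(-3\theta,\theta+\delta)$, where $0<\delta<d$. The classical formula for one-dimensional diffusions gives the probability of leaving through the lower end as
\[
\int_{x_0}^{\theta+\delta}e^{2W/D}dx\Big/\int_{-3\theta}^{\theta+\delta}e^{2W/D}dx .
\]
Now $W$ decreases on $[-3\theta,-\theta]$, and
\[
W(-3\theta)-W(\theta)=2\mu(2\theta-\sin2\theta)>0 .
\]
So $W(-3\theta)$ exceeds the maximum of $W$ on $[-3\theta/2,\theta+d]$, and this probability is exponentially small in $1/D$. If instead $x(R)=\theta+\delta$, then by Lemma 2(i) the slave has not yet fired, however large $R$ may be.

Consider the unforced continuation from time $R$. Choose $L$ so that its master is within $d/4$ of $2\pi-\theta$ from time $R_d+L-\tau$ on. This choice does not depend on $\delta$. Next fix $\delta$ so small that, by Eq.~(\ref{lock}), this continuation has $|T_x-T_y-\tau|<\eta/2$ and $C_L\delta^\kappa<d/8$. The duration $H=R_d+L-R$ is then a constant.

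Suppose that $|\int_R^t\xi\,ds|\le\varepsilon$ on $[R,R+H]$. By Gronwall's inequality the true trajectories stay within $C\varepsilon$ of the unforced ones, with $C$ independent of the past. The unforced master crosses $\pi/2$ transversally. Hence, for $\delta$ and then $\varepsilon$ small enough, each system fires exactly once, $|T_x-T_y-\tau|\le\eta$, and at time $R+H$ the pair is ready again, shifted by $2\pi$. By the strong Markov property and the reflection principle, the condition on the noise fails with probability at most $4e^{-\varepsilon^2/(2DH)}$. Each cycle thus fails with conditional probability at most $e^{-c/D}$, and we sum over $N$ cycles.

(b) On a fixed time interval $(x,y)$ depends continuously on $\int I\,dt$ in the uniform norm. Schilder's theorem and the contraction principle \cite{FW} therefore apply. They state that, as $D\to0$, $\liminf D\ln\Pr\ge-\inf E$ for an open set of trajectories, and $\limsup D\ln\Pr\le-\inf E$ for a closed set. Here $E=\frac12\int I^2ds$, and $I=\dot x-f(x)$ gives
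\begin{equation}
E=\frac12\int_0^t[\dot x+f(x)]^2ds+2[W(x(t))-W(-\theta)].\label{act}
\end{equation}
To fire, the master must reach $\theta$, which costs at least $V=2[W(\theta)-W(-\theta)]$. So $\limsup D\ln\Pr(T_x\le T')\le-V$. It remains to find a forcing of finite duration with $E<V$ that drives $y$ strictly above $\pi/2$.

Let $x$ rise linearly from $-\theta$ to $-\theta+h$ in unit time, and then follow $\dot x=-f(x)$ towards $\theta$. Let $t_h$ be the time at which $x=0$. For small $h$, the path from $t_h-\tau$ onwards is a fixed function of $t-t_h$. All the constants below are independent of $h$.

Lemma 3 applies until $y$ reaches $\pi-\theta$. It gives $u(t_h+1)\ge c_3>0$. It also gives $0\le v\le Ke^{r\tau}u/r\le u/(1+\lambda\tau)$, so that $\chi u\le U\le u$ with $\chi=\lambda\tau/(1+\lambda\tau)$. For $t\ge t_h$ we have $A\ge\sin x\ge\lambda-(\theta-x)$, and hence
\[
\dot U\ge(A-\lambda)u\ge-(\theta-x)\,U/\chi .
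\]
Since $\theta-x$ is integrable in time, $u\ge U\ge c_4>0$ for $t\ge t_h+1$. Then $A$ is the mean of the sine over an interval $[x,y]\subset[x,\pi-\theta]$ of length at least $c_4$. Once $x$ is close enough to $\theta$, this gives $A-\lambda\ge c_5>0$, and so $\dot U\ge c_4c_5$. But $U\le u\le\pi$. Therefore $y$ reaches $\pi-\theta$ by a time $t_h+L$, with $L$ independent of $h$.

We switch the forcing off at $t_h+L$. The master is then at a fixed distance below $\theta$, so Eq.~(\ref{act}) gives $E=V-c_6+O(h^2)$ with $c_6>0$. This is less than $V$ for small $h$.\fin

Part (b) does not conflict with the good anticipation reported in \cite{CMTB} for $K=0.01$. In that simulation $V/D\simeq2.5$, which is far from the weak-noise limit.

We next ask how long the anticipation can be. The causal limit given in \cite{CMTB} is the response time of the master, which diverges at threshold. Result 1 gives a finite limit for anticipation with no threshold shift. Let $\tau_{\max}$ be the supremum of the delays for which some $K>0$ gives $p_S=p_M$. For $\mu\ge1/\sqrt2$,
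\begin{equation}
\frac{1}{6\lambda}\le\tau_{\max}\le\frac{\ln(1+\pi/2)}{\lambda}<\frac{0.95}{\lambda}.\label{hor}
\end{equation}
For the lower bound, note that $\theta\le\rho$ and choose $K=\sigma(\theta)$. Then $u_*=\theta$, so (\ref{B}) reads $K\tau<1/4$, while $K<3\lambda/2$ by concavity of the sine. For the upper bound, the inequality $\sin z\ge2z/\pi$ on $[0,\pi/2]$ gives $\sigma(m)>m/\pi$, and hence $u_*<\pi K$. Since $\theta\ge\lambda$, condition (\ref{A}) holds for every $K$ as soon as $e^{\lambda\tau}\ge1+\pi/2$. Thus $\tau_{\max}$ grows as $(1-\mu^2)^{-1/2}$ near the bifurcation. It stays strictly below $1/\lambda$, the limiting delay for linear stabilization of the saddle \cite{hayes}.

The locking mechanism is not special to Adler's equation. Let $x,y\in\mathbb R^n$, let $f$ be smooth and let $K$ be a matrix. A kick of size $p\in[0,\bar p]$ is applied in a fixed direction, and a system fires when its first component reaches a level $x_r$. We assume the usual phase portrait of saddle-type excitability:

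(H1) There is a linearly stable rest state $x_-$ and a hyperbolic saddle $x_+$ with one unstable direction. Both unstable branches of $x_+$ tend to $x_-$. The kicked orbit tends to $x_+$ for one value $p_M\in(0,\bar p)$, and to $x_-$ for all others.

(H2) The response is all-or-none. For some $\eta_0>0$, $\sup_tx_1\le x_r-\eta_0$ if $p\le p_M$, and $\sup_tx_1\ge x_r+\eta_0$ if $p>p_M$. The branch followed as $p\downarrow p_M$ first meets the level $x_r$ transversally.

\st{Result 4} {\it Assume (H1) and (H2), and let all eigenvalues of the two matrices $f'(x_\pm)-K$ have negative real part. For all small $\tau$, the slave fires if and only if the master does. Moreover $|y(t)-x(t+\tau)|\le C\tau e^{-\kappa t}$ for $t>0$, uniformly in $p$, and $T_x-T_y\to\tau$ as $p\downarrow p_M$.}

\pf{Proof} Equations (\ref{u}), (\ref{voc}) and (\ref{err}) remain valid, with $\Phi$ the propagator of $A-K$. Each matrix $f'(x_\pm)-K$ has a quadratic Lyapunov function, which also serves for all nearby matrices. Hence $\Phi$ decays exponentially while $x$ is in a small ball around $x_+$ or $x_-$ and $|u|\le\varepsilon_0$, for some $\varepsilon_0>0$.

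By (H1), each orbit consists of at most four pieces: a transit, a stay in the ball around $x_+$, a second transit, and a final stay in the ball around $x_-$. The transit times are bounded uniformly in $p$. Near $p_M$ this holds because the orbit arrives close to the threshold orbit and leaves close to an unstable branch. For the remaining $p$ it follows from compactness. Thus $\|\Phi(t,s)\|\le Ce^{-\gamma(t-s)}$ as long as $|u|\le\varepsilon_0$.

The source $G$ is bounded for $t<\tau$ and is $O(\tau)$ afterwards. So Eq.~(\ref{voc}) gives $S\le C\tau S+C\tau$ for the running supremum $S$ of $|u|$. For small $\tau$ it follows that $|u|=O(\tau)<\min(\varepsilon_0,\eta_0)$ at all times, and (H2) gives the first claim.

For $t>0$, both $\Delta$ and $\tilde A-A$ are then $O(\tau)$, so the propagator of $\tilde A-K$ obeys a bound of the same form. The proof of Lemma 1(ii), with the factor $C\tau+Ce^{-\gamma(t-s)}$, gives the decay of $\Delta$. Finally $T_x\to\infty$ as $p\downarrow p_M$, so $\Delta\to0$ during the rise of the pulse, and transversality gives $T_x-T_y\to\tau$.\fin

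The FitzHugh-Nagumo model of \cite{CMTB},
\[
\dot x_1=x_2+x_1-x_1^3/3+I,\qquad \dot x_2=\epsilon(a-x_1),
\]
with the coupling $K(x_1-y_1^\tau)$ in the first equation of the slave, has no saddle. Its threshold depends on the level chosen to define a pulse. Here too, a coupling stronger than the local instability excludes a slave pulse unaccompanied by the master.

\st{Result 5} {\it Let $K>1$ and $0<\epsilon\le(K-1)^2/4$. Let both systems start from rest under any common forcing for which $|x_1|\le M$. Put $\Gamma=3+2(M+1)^2/(K-1)$. If $2\Gamma(M+1)K\tau<1$, then at all times}
\begin{equation}
|y_1-x_1|\le m\equiv\frac{2\Gamma MK\tau}{1-2\Gamma K\tau}.\label{fhn}
\end{equation}

\pf{Proof} Put $u=y_1-x_1$ and $w=y_2-x_2$, and define $U,v,G,b$ from the first components as before. Then $\dot U=-bu+w+G$ and $\dot w=-\epsilon u$. While $|u|\le1$, $b$ lies between $b_0=K-1$ and $b_1=b_0+(M+1)^2$.

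We separate the fast and slow variables by a Riccati transformation \cite{chang}. Let $\dot g=1-bg+\epsilon g^2$ with $g(0)=1/b_1$. The interval $[1/b_1,2/b_0]$ is invariant for $g$, and in it $b-\epsilon g>0$. The variable $Z=U-gw$ satisfies
\[
\dot Z=-(b-\epsilon g)(Z+v)+G .
\]
As in Lemma 1(i), $|Z|\le qS+2Mq$, where $S$ is the running supremum of $|u|$. From $\dot w=-\epsilon g\,[w+(Z+v)/g]$ we get $|w|\le b_1\sup|Z+v|$. Since $u=Z+v+gw$ and $\Gamma=1+2b_1/b_0$, it follows that $S\le\Gamma(2qS+2Mq)$, which is Eq.~(\ref{fhn}). As $m<1$, the restriction $|u|\le1$ is never reached.\fin

The bound is uniform as $\epsilon\to0$, the limit in which the response becomes all-or-none. It places the threshold of the slave for the level $x_r$ between the thresholds of the master for the levels $x_r-m$ and $x_r+m$.

These results distinguish two ways in which an excitable slave can fire first. When the coupling is weaker than the instability of the saddle, the threshold is lowered, as proposed in \cite{CMTB}. Near threshold the lead then bears no relation to $\tau$, and weak noise produces mostly false pulses. When the coupling is stronger and the delay short enough, the thresholds coincide. The slave forgets the forcing while the master lingers near the saddle, and the two leave it on the solution $y(t)=x(t+\tau)$. This offers an explanation for the minimum coupling, and for the plateau of anticipation times equal to $\tau$, found numerically in a related model \cite{toral}. We have not located the transition inside the gap between conditions (\ref{A}) and (\ref{B}), which closes around $K=\lambda$ as $\tau\to0$. The optimal constants $c$ in Result 3, and its extension to higher dimensions, also remain open.

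\end{document}
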